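\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}[1]{\mathbf 1_{#1}}

\title[Renewal Kipnis--Olla--Varadhan theorem]
{A renewal version of the Kipnis--Olla--Varadhan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Large deviations of density and current are established for the symmetric
exclusion process on a ring whose bonds are driven by independent renewal
clocks, with atomless waiting times of finite variance. The quadratic
functional of macroscopic fluctuation theory is the correct rate if and only
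if the tail of the waiting time is lighter than $e^{-c\sqrt t}$ for every
$c$. For heavier tails, under a mild regularity condition, a full large
deviations principle holds with a different rate, which has a flat and an
affine stretch in the current. Such a shape was predicted by Lefevere, Mariani
and Zambotti for diffusive systems with slow carriers.
\end{abstract}
\maketitle

\section{Main results}
\subsection{Outline of the result}
Consider the symmetric exclusion process on a ring of $N$ sites. On the
diffusive scale its density follows the heat equation. The theorem of Kipnis,
Olla and Varadhan \cite{KOV}, extended to currents in \cite{BD1}, gives the
probability of observing instead a density $\rho$ and a current $j$ as
\[
\exp\Big(-N\iint\frac{(j+D\partial_x\rho)^2}{4D\chi(\rho)}\Big),
\qquad \chi(\rho):=\rho(1-\rho).
\]
This quadratic functional is the basis of macroscopic fluctuation theory
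\cite{BD2}.

In this paper the exponential clocks are replaced by renewal processes. For a
single clock, Mariani and Zambotti \cite{MZ1} showed that heavy tails change
the Sanov functional, which acquires affine stretches. Behind their result
lies a question from statistical mechanics. It was argued in \cite{LMZ1} that
the same mechanism survives in spatially extended systems, and that it
invalidates the quadratic functional. We prove that this happens for the
exclusion process, we identify the functional which takes its place, and we
determine exactly for which clocks the classical one remains valid.

\subsection{Mathematical setting}
Throughout, $\tau$ is a positive random variable whose law has no atoms, and
$\mb E\tau^2<+\infty$. \emph{Bonds} are the points $x\in\bb Z$, \emph{sites}
are the points $y\in\bb Z+\frac12$, and the system is $N$-periodic. The $N$
bonds carry independent stationary renewal processes on $\bb R$, with waiting
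times distributed as $\tau$. Their points are called \emph{rings}, and the set
$\omega$ of all rings is the \emph{environment}. Each site holds at most one
particle. At each ring of the bond $x$, the contents of the sites
$x\pm\frac12$ are exchanged with probability $\frac12$.

Density and current are encoded in the integer valued \emph{height function}
$H_t$. Here $H_t(x+1)-H_t(x)$ is the occupation number of $x+\frac12$, and
$H_t(x)-H_0(x)$ is the net number of particles which have crossed $x$ from
right to left. Set
\[
h^N(t,x):=N^{-1}H_{N^2t}(Nx),
\]
interpolated linearly in space and between consecutive rings. The density is
$\partial_xh^N$ and the current is $-\partial_th^N$.

A function on an interval is \emph{admissible} if it is Lipschitz with
derivative in $[0,1]$. Let $\mc X$ be the set of admissible functions $g$ on
$\bb R$ with $1$-periodic derivative, equipped with the uniform distance on
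$[0,1]$. The \emph{mass} of $g$ is $g(1)-g(0)$. Fix $T>0$, and let
$\bb T:=\bb R/\bb Z$, $\Lambda:=[0,T]\times\bb T$ and
$\mc E:=C([0,T];\mc X)$. The initial configurations are deterministic, with
$n_N$ particles, and $h^N(0)$ converges to some $\psi\in\mc X$ of mass
$m\in\,]0,1[$. We write $\mb P_N$ for the law of $h^N$ on $\mc E$, and
$\mb P^\omega$, $\mb E^\omega$ for probability and expectation given $\omega$.

The results concern the two following cases.
\begin{enumerate}[{(A}1{)}]
\item $\lim_{t\to+\infty}t^{-1/2}\log\mb P(\tau>t)=-\infty$.
\item $\lim_{t\to+\infty}t^{-1/2}\log\mb P(t<\tau<(1+\eps)t)=0$ for all
$\eps>0$.
\end{enumerate}
The square root appears because a bond which is silent for a time of order
$N^2$ blocks the current, while the speed of large deviations is $N$.

\subsection{Some examples}
\begin{enumerate}[\upshape(a)]
\item If $\tau$ is exponential with mean $\frac12$, one gets the usual
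symmetric exclusion process. Then (A1) holds, and the constant $D$ below
equals $1$.
\item Uniform and gamma laws satisfy (A1). In general the particle
configuration is then not a Markov process.
\item If $\mb P(\tau>t)=\exp(-t^\gamma)$, then (A1) holds for
$\gamma>\frac12$ and (A2) holds for $\gamma<\frac12$. In contrast with the
case of a single clock, the lack of exponential moments is therefore not
enough to change the rate.
\item Lognormal laws, and Pareto laws of index larger than $2$, satisfy (A2).
\end{enumerate}

\subsection{Large deviations results}
Recall that $(\mb P_N)$ satisfies a \emph{good large deviations principle}
with rate $I$ if $I$ has compact sublevel sets and, for $\mc C$ closed and
$\mc O$ open,
\[
\varlimsup_N\tfrac1N\log\mb P_N(\mc C)\le-\inf_{\mc C}I,\qquad
\varliminf_N\tfrac1N\log\mb P_N(\mc O)\ge-\inf_{\mc O}I .
\]

Given an environment, the \emph{dual walk} $X$ starts from a bond $x$ at time
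$t$ and runs backward in time. Whenever it meets a ring, it jumps by $\pm1$
with equal probabilities. For $s<t$ let
$V_{s,t}(x):=\frac12\mb E^\omega(X_s-x)^2$.

\begin{proposition}\label{p:D}
Let all the bonds of $\bb Z$ carry independent clocks. Then $V_{-t,0}(0)/t$
converges a.s., as $t\to+\infty$, to a constant $D\in\,]0,1/\mb E\tau]$.
\end{proposition}

Define $I_0\colon\mc E\to[0,+\infty]$ by
\begin{equation}\label{e:I0}
I_0(h):=\int_\Lambda
\frac{(\partial_th-D\partial_{xx}h)^2}{4D\chi(\partial_xh)}
\end{equation}
if $h(0)=\psi$, $h$ has mass $m$ at all times and
$\partial_th-D\partial_{xx}h\in L_2(\Lambda)$, with $0/0=0$. Otherwise
$I_0(h):=+\infty$.

\begin{theorem}\label{t:1}
The sequence $(\mb P_N)$ satisfies a good large deviations principle with rate
$I_0$, for every choice of the initial data, if and only if {\upshape(A1)}
holds.
\end{theorem}

For $\rho\in\,]0,1[$ and $u,p\in\bb R$ set
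\begin{equation}\label{e:L}
L(\rho,u,p):=\inf_{0<a\le D}\frac{(u-ap)^2}{4a\chi(\rho)}=
\begin{cases}
0&\text{if $|u|\le D|p|$, $up\ge0$,}\\[2pt]
\dfrac{|up|}{\chi(\rho)}&\text{if $|u|\le D|p|$, $up\le0$,}\\[8pt]
\dfrac{(u-Dp)^2}{4D\chi(\rho)}&\text{if $|u|\ge D|p|$.}
\end{cases}
\end{equation}
Let $\mc S\subset\mc E$ be the set of smooth paths of mass $m$ with
$0<\partial_xh<1$. Define
\[
J(h):=\int_\Lambda L(\partial_xh,\partial_th,\partial_{xx}h)
\quad\text{for $h\in\mc S$},\qquad J(h):=+\infty\quad\text{otherwise,}
\]
and let $\bar J$ be the lower semicontinuous envelope of $J$. Finally let
$I(h):=\bar J(h)$ if $h(0)=\psi$, and $I(h):=+\infty$ otherwise.

\begin{theorem}\label{t:2}
If {\upshape(A2)} holds, then $(\mb P_N)$ satisfies a good large deviations
principle with rate $I$. Moreover $I(h)=J(h)$ for all $h\in\mc S$ with
$h(0)=\psi$.
\end{theorem}

\begin{remark}
Under the standing assumptions alone, $h^N$ converges in probability to the
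solution of $\partial_th=D\partial_{xx}h$, $h(0)=\psi$. This follows from
Lemmas~\ref{l:env} and \ref{l:tight} and Proposition~\ref{p:quad}. The
hydrodynamic limit thus does not distinguish the two cases, while the
fluctuations do. Under {\upshape(A2)}:
\begin{itemize}
\item[(1)] Every current between $0$ and the value $-D\partial_x\rho$ given by
Fick's law has zero cost. In particular $I$ vanishes on each $h\in\mc S$
starting from $\psi$ and solving $\partial_th=a(t,x)\partial_{xx}h$ with
$0\le a\le D$.
\item[(2)] A current of the opposite sign, and of size at most
$D|\partial_x\rho|$, has a linear cost. This cost is the work done against the
gradient of the chemical potential $\log\frac{\rho}{1-\rho}$.
\end{itemize}
\end{remark}

\subsection{Outlook}
Large deviations without exponential moments are well understood for one
renewal or Markov renewal process, see \cite{LMZ3,MZ1,MZ2,Z}. A rate with the
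same regimes as \eqref{e:L} was obtained in \cite{LMZ2} for one particle
between two thermal walls. In \cite{LMZ1} it was proposed as the integrand of
a space-time functional, assuming that such a functional exists. It agrees
with \eqref{e:L} for currents of the Fickian sign, with $\chi$ replaced by the
squared temperature. For the other sign, the formula printed there is smaller
by $|up|/(2\chi)$. A related result is announced without proof in \cite{L},
for a scheme in which temperatures are updated at macroscopic time steps. We
know of no earlier derivation of such a functional from an interacting
particle system.

Exclusion with renewal clocks appears in the physics literature, see
\cite{KHG}. Hydrodynamic limits in dynamic environments are proved in
\cite{RSS}, and large deviations with one prescribed slow bond are studied in
\cite{FN}. In Theorem~\ref{t:2} the obstructions are not prescribed: they may
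occur anywhere and on many scales, and $L$ is not jointly convex in $(u,p)$.
Our proof uses no replacement lemma. It relies on the classical monotone
coupling of height functions, see e.g.\ \cite{W}, and on an obstacle problem.
As in \cite{MZ1}, the rate appears as a lower semicontinuous envelope.

We do not treat the Hamiltonian models of \cite{LMZ1}, nor waiting times of
infinite variance such as those of \cite{LMZ2}. Critical tails
$e^{-c\sqrt t}$ and higher dimensions also remain open.

\section{The functional $I$}\label{s:2}
This section is deterministic. It bounds $\bar J(h)$ by the mass of any
measure satisfying three local conditions, which are checked for the particle
system in Section~\ref{s:4}. From \eqref{e:L} one gets
\begin{gather}
L(\rho,u,p)=-\frac{up}{\chi(\rho)}+L(\rho,u,-p),\label{e:rev}\\
L(\rho,u,p)=\sup_{\theta\ge0}
\big\{\theta u-D(\theta p+\theta^2\chi(\rho))_+\big\}
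\qquad\text{if $u\ge0$},\label{e:dual}\\
L(\rho,u,-p)\le\frac{(u+Dp)_+^2}{4D\chi(\rho)}
\qquad\text{if $u\ge0$, with equality if also $u\ge Dp$.}\label{e:cone}
\end{gather}
The right hand side of \eqref{e:cone} is jointly convex in $(\rho,u,p)$. The
plan is therefore to replace a path by a nearby one which is locally monotone
in time.

Let $f(\rho):=\rho\log\rho+(1-\rho)\log(1-\rho)$, so that $f''=1/\chi$.
Measures on $\Lambda$ are extended periodically, $\mu_a$ denotes the density
of the absolutely continuous part of $\mu$, and Lebesgue points refer to
parabolic boxes. Given a point $z=(t,x)$, a number $r>0$ and an affine
function $\ell_r$, write
\begin{equation}\label{e:blow}
h_r(s,y):=r^{-2}\big[h(t+r^2s,x+ry)-\ell_r(x+ry)\big].
\end{equation}

\begin{definition}
Let $h\in\mc E$ have mass $m$ at all times. A finite positive measure $\mu$ on
$\Lambda$ is a \emph{cost measure} for $h$ if the following conditions hold
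for $(h,\mu)$, and also for the path $-h(t,-x)$ and the reflected measure.
\begin{enumerate}[{\upshape(C}1{\upshape)}]
\item $\partial_th\in L_2(\Lambda)$, and $\partial_th=0$ a.e.\ on
$\{\chi(\partial_xh)=0\}$.
\item Let $s<t$, $\bar h:=\max_{[s,t]}h$, and let $Y$ be a compact interval of
length less than $1$. If $w$ is admissible on $Y$, $w\ge h(s)$ on $Y$ and
$w\ge\bar h$ on $\partial Y$, then
\[
\int_Yf\big((w\vee\bar h)'\big)-\int_Yf(w')\le\mu(]s,t[\times Y).
\]
\item For a.e.\ $z$ the following holds. Let $\rho\in\,]0,1[$, $u\ge0$,
$p\in\bb R$ and $P(s,y):=us+py^2/2$. Suppose that along a sequence $r\to0$,
for some $\ell_r$ with $\ell_r'\to\rho$, one has $h_r\to P$ locally in measure
and $(h_r-P)_+\to0$ locally uniformly. Then $\mu_a(z)\ge L(\rho,u,p)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:relax}
If $\mu$ is a cost measure for $h$, then $\bar J(h)\le\mu(\Lambda)$. If in
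addition $h\in\mc S$, then $J(h)\le\mu(\Lambda)$.
\end{proposition}

We start with the classical properties of the taut string.

\begin{lemma}\label{l:string}
Let $\Phi$ range over the lower semicontinuous convex functions from $\bb R$
to $]-\infty,+\infty]$, and consider $H^1$ functions on a compact interval.
\begin{enumerate}[\upshape(a)]
\item If $v$ and $w$ agree at the endpoints, and either $v$ is concave and
$w\ge v$, or $v$ is convex and $w\le v$, then $\int\Phi(v')\le\int\Phi(w')$.
\item Let $g\le\hat g$ be admissible. Among the functions between $g$ and
$\hat g$ which equal $\hat g$ at the endpoints, there is an admissible one,
$v$, which minimises $\int\Phi(v')$ for all $\Phi$ simultaneously.
\end{enumerate}
\end{lemma}
\begin{proof}
By monotone approximation one may take $\Phi$ Lipschitz and $C^1$. For (a),
integrate $\Phi(w')-\Phi(v')\ge\Phi'(v')(w-v)'$ by parts, using that
$\Phi'(v')$ is monotone. For (b), let $v$ minimise $\int(v')^2$. It is locally
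concave on $\{v<\hat g\}$ and locally convex on $\{v>g\}$. Given a competitor
$w$, apply (a) on each component of $\{w\ne v\}$. Admissibility follows by
taking $w=\hat g$ and $\Phi$ the distance from $[0,1]$.
\end{proof}

Fix $\kappa\in\,]0,1[$ and let
$\chi_\kappa(\rho):=(1-\kappa)^{-2}\chi((1-\kappa)\rho+\kappa m)$. On $[0,1]$
this function is concave, positive and not smaller than $\chi$. Let $L_\kappa$
be given by \eqref{e:L} with $\chi_\kappa$ in place of $\chi$. Choose a convex
$f_\kappa\in C^2(\bb R)$ such that $f_\kappa''$ has compact support and equals
$1/\chi_\kappa$ on $[0,1]$. The functional $F(g):=\int_{\bb T}f_\kappa(g')$ is
lower semicontinuous on $\mc X$.

\begin{lemma}\label{l:obstacle}
Let $\mu$ be a cost measure for $h$, let $[t_0,t_1]\subset[0,T]$, and let $o$
differ from $h$ by a constant. Let $g_0\in\mc X$ have mass $m$, with
$g_0\ge o(t_0)$. Let $U$ be $\bb T$ or a finite union of open arcs, such that
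$o<g_0$ on $[t_0,t_1]\times U^c$. Then there is $g\in C([t_0,t_1];\mc X)$,
equal to $g_0$ at time $t_0$ and outside $U$, such that
\begin{enumerate}[\upshape(i)]
\item $u:=\partial_tg$ belongs to $L_2$, $u\ge0$, and $D\partial_{xx}g\le u$
on $]t_0,t_1[\times U$;
\item $o\le g\le g_0+\max(o-g_0)_++\sqrt{2D(t_1-t_0)}$;
\item with $p:=(\partial_{xx}g)_a$,
\[
F(g(t_1))-F(g_0)+\int_{t_0}^{t_1}\!\!\int_U
\frac{(u+Dp)_+^2}{4D\chi_\kappa(\partial_xg)}\le\mu(]t_0,t_1[\times\bar U).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a discrete obstacle problem.}
Let $O(t):=g_0\vee\max_{[t_0,t]}o$. For $\delta=(t_1-t_0)/n$ set
$O_k:=O(t_0+k\delta)$ and $S_k:=\,]t_0+k\delta,t_0+(k+1)\delta[$. Then $O_k$
is admissible and $0\le O_{k+1}-O_k\le\int_{S_k}|\partial_th|\,dt$. Let
$g_{k+1}$ minimise
\begin{equation}\label{e:min}
\int_{\bb T}(w-g_k)^2+\delta D\int_{\bb T}(w')^2
\end{equation}
over the $w\ge O_{k+1}$ such that $w-g_0$ is periodic and vanishes outside
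$U$. With $d_k:=g_{k+1}-g_k$,
\begin{equation}\label{e:scheme}
\delta Dg_{k+1}''\le d_k\ \text{ in $U$},\qquad
\text{with equality on $\{g_{k+1}>O_{k+1}\}$.}
\end{equation}
The minimiser is nondecreasing in the data $(g_k,O_{k+1})$, by the maximum
principle. Since $g_1\ge g_0$, induction gives $d_k\ge0$.

If $g_k$ is admissible, so is $g_{k+1}$. Indeed, on a component of
$\{g_{k+1}>O_{k+1}\}$ the function $v=g_{k+1}'$ satisfies
$v-\delta Dv''=g_k'\in[0,1]$. At an endpoint in $\partial U$ one has $v'=0$,
by \eqref{e:scheme}. At an endpoint $x\in U$ one has
$0\le v(x+)\le v(x-)\le1$, because $g_{k+1}$ touches an admissible function
from above and $v$ has no upward jumps in $U$. The maximum principle gives
$0\le v\le1$.

For any $x_0\in\bb R$ and $\alpha>0$, the functions
\[
g_0(x_0)+\max(o-g_0)_++\frac\alpha2+\frac{(x-x_0)^2}{2\alpha}
+\frac{k\delta D}{\alpha}
\]
lie above $O$ and solve \eqref{e:scheme} with equality, so they lie above
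$g_k$. The choice $\alpha=\sqrt{2D(t_1-t_0)}$ gives the upper bound in (ii)
for $g_k$.

\emph{Step 2: a local free energy inequality.}
Let $\hat g$ be either $g_k\vee O_{k+1}$ or $g_{k+1}$, and let $Y$ be as in
(C2). Let $v$ be given by Lemma~\ref{l:string}(b) for the pair $g_k\le\hat g$
on $Y$. Then $v\vee O_{k+1}=v\vee\sup_{S_k}o$. By \eqref{e:scheme}, $\hat g$
is convex on each component of $\{\hat g>v\vee O_{k+1}\}$. Hence
Lemma~\ref{l:string}(a) and (C2) yield
\[
\int_Yf(\hat g')\le\int_Yf\big((v\vee O_{k+1})'\big)
\le\int_Yf(v')+\mu(S_k\times Y).
\]
Let $\Phi\in C^1(\bb R)$ be convex, with $f-\Phi$ convex on $[0,1]$. Let
$\theta$ be smooth and supported in $Y$, with $0\le\theta\le1$, and set
$w:=\hat g-\theta(\hat g-g_k)$. The minimality of $v$, for $\Phi$ and for
$f-\Phi$, gives $\int_Y[\Phi(\hat g')-\Phi(w')]\le\mu(S_k\times Y)$. By
convexity,
$\Phi(w')\le(1-\theta)\Phi(\hat g')+\theta\Phi(g_k')
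-\theta'(\hat g-g_k)\Phi'(w')$. Therefore
\begin{equation}\label{e:local}
\int\theta\,[\Phi(\hat g')-\Phi(g_k')]+\int\theta'(\hat g-g_k)\Phi'(w')
\le\mu(S_k\times Y).
\end{equation}

\emph{Step 3: passage to the limit.}
Take $\hat g=g_k\vee O_{k+1}$ and $\Phi(\rho)=\rho^2$, and sum \eqref{e:local}
over a partition of unity of $\bb T$ with two elements. This gives
\[
\int_{\bb T}[(\hat g')^2-(g_k')^2]
\le2\mu(S_k\times\bb T)+C\int_{S_k\times\bb T}|\partial_th|.
\]
Using $\hat g$ as a competitor in \eqref{e:min}, and (C1), we obtain
$\sum_k\delta^{-1}\int d_k^2\le C$ uniformly in $n$. Regard $g_k$ and $d_k$ as
step functions of time. Along a subsequence, $g_k$ converges uniformly to a
continuous path $g$, and $d_k/\delta$ converges weakly in $L_2$ to $u$.
Properties (i) and (ii) follow, and $u=D\partial_{xx}g$ on the open set
$\{g>O\}$. By \eqref{e:scheme}, for $k\ge1$ the total variation of $g_k'$ on
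$U$ is at most $C+C\int d_{k-1}/\delta$. Integrating
$\int_U(g_k'-\partial_xg)^2$ by parts, we see that $g_k'\to\partial_xg$
strongly in $L_2$.

Consider the distribution
\[
\nu:=\partial_tf_\kappa(\partial_xg)
-\partial_x\big(uf_\kappa'(\partial_xg)\big)
\quad\text{on }]t_0,t_1[\times\bb T,
\]
which vanishes outside $\bar U$. Sum \eqref{e:local} over $k$, with
$\hat g=g_{k+1}$, $\Phi=f_\kappa$ and $\theta=\theta(t_0+k\delta,\cdot)$. In
the limit, $\nu(\theta)\le\mu(R)$ for each small open rectangle $R$ and each
$\theta\in C_c^\infty(R)$ with values in $[0,1]$. Thus $\nu$ is a Radon
measure and $\nu\le\mu$. The same sum, started at $k=0$ and taken with the
partition of unity, gives $\varlimsup_{t\downarrow t_0}F(g(t))\le F(g_0)$.
Moreover $\nu(]s,t[\times\bb T)=F(g(t))-F(g(s))$ for a.e.\ $s<t$. Since $F$ is
lower semicontinuous, (iii) will follow from
\[
\nu_a+\frac{(u+Dp)_+^2}{4D\chi_\kappa(\partial_xg)}\le\mu_a
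\quad\text{a.e.\ on }]t_0,t_1[\times U .
\]
By (i), \eqref{e:rev} and \eqref{e:cone}, it is enough to prove that a.e.\ on
this set
\begin{equation}\label{e:ae}
\nu_a=-\frac{up}{\chi_\kappa(\partial_xg)},\qquad
\mu_a\ge L_\kappa(\partial_xg,u,p).
\end{equation}

\emph{Step 4: blow-up.}
The first identity is proved like the formula $\mathrm{Det}=\det$ of \cite{M}.
Let $z$ be a Lebesgue point of $\partial_xg$, of $u$ in $L_2$, and of the
measures $\partial_{xx}g$ and $\nu$. Let $\rho,u,p$ now denote the values at
$z$, and define $P$ as in (C3) and $g_r$ as in \eqref{e:blow}. Locally,
$\partial_s(g_r-P)\to0$ in $L_2$ and $\partial_{yy}(g_r-P)\to0$ in total
variation. Along a subsequence, for a.e.\ $s$, the function $(g_r-P)(s,\cdot)$
is thus locally within $o(1)$ of an affine function.

Choose $\ell_r$ so that this function tends to $0$ for one such $s$. It then
does so for all of them, by the bound on the time derivative. As $g_r$ is
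monotone in $s$, $g_r\to P$ locally uniformly. An integration by parts gives
$\partial_yg_r\to py$ locally in $L_2$, and hence $\ell_r'\to\rho$.

Let $\hat f$ be $f_\kappa$ minus its tangent at $\ell_r'$. Replacing
$f_\kappa$ by $\hat f$ does not change $\nu$. In the variables $(s,y)$, and
locally in $L_1$,
\[
r^{-2}\hat f(\partial_xg)\to\frac{p^2y^2}{2\chi_\kappa(\rho)},\qquad
r^{-1}\partial_tg\,\hat f'(\partial_xg)\to\frac{upy}{\chi_\kappa(\rho)} .
\]
This proves the first part of \eqref{e:ae}.

For the second part, note that $L_\kappa=0$ if $u=Dp$ or $u=0$. The former
holds on $\{g>O\}$. The latter holds a.e.\ on $\{g=O>o\}$, since $O$ is
locally constant in time on $\{O>o\}$. There remains the set
$\{g=o,\ u>0\}$. At a.e.\ point of it the first derivatives of $g$ and $h$
agree, so that $\rho\in\,]0,1[$ by (C1). At a density point, $o_r\le g_r$ with
equality outside a set of locally vanishing measure. Then (C3) gives
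$\mu_a\ge L\ge L_\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:relax}]
For $h\in\mc S$, Taylor's formula and (C3), with its reflected version, give
$J(h)\le\mu(\Lambda)$.

For general $h$, fix $\eps>0$. Divide $[0,T]$ into intervals $[t_0,t_1]$ on
which the time oscillation of $h$ and $\sqrt{2D(t_1-t_0)}$ are at most
$\eps/2$. We construct, interval by interval, a path $g$ with $g(0)=h(0)$ and
$|g-h|\le4\eps$. Given $g_0=g(t_0)$, let $U$ be the union of the components of
$\{g_0<h(t_0)-\eps\}$ which meet $\{g_0\le h(t_0)-2\eps\}$. There are finitely
many. On $U$ define $g$ by Lemma~\ref{l:obstacle} with $o=h-4\eps$. By (ii),
$h-4\eps\le g\le h(t_0)$ there. Define $U'$ in the same way from the sets
$\{g_0>h(t_0)+\eps\}$ and $\{g_0\ge h(t_0)+2\eps\}$, and use on $U'$ the
reflected lemma. Elsewhere let $g=g_0$. Then $|g-h|\le4\eps$, and $\bar U$,
$\bar U'$ are disjoint.

Let $g^\eta$ be the convolution of $g$ in space with an even smooth
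probability kernel supported in $[-\eta,\eta]$. Write $\rho^\eta$, $u^\eta$,
$p^\eta$ for $\partial_xg^\eta$, $\partial_tg^\eta$, $\partial_{xx}g^\eta$. By
\eqref{e:rev},
\[
\int_\Lambda L_\kappa(\rho^\eta,u^\eta,p^\eta)
=F(g^\eta(T))-F(g^\eta(0))+\int_\Lambda L_\kappa(\rho^\eta,u^\eta,-p^\eta),
\]
and $F(g^\eta(t))\to F(g(t))$ as $\eta\to0$. We split the last integral on
each $[t_0,t_1]$.

The part of $U$ at distance more than $\eta$ from $\partial U$ contributes at
most the integral in (iii). This follows from \eqref{e:cone} and Jensen's
inequality, since the singular part of $\partial_{xx}g$ is negative in $U$.
Within distance $\eta$ of $\partial U$, the integrand is at most
$C(u^\eta|p^\eta|+(u^\eta)^2)$. There $|p^\eta|\le C/\eta$, $u^\eta\ge0$ and
$\int_{t_0}^{t_1}u^\eta\,dt\le2\eta$, so this contribution vanishes with
$\eta$. The same applies to $U'$, and elsewhere $u^\eta=0$. Summing (iii),
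\[
\varlimsup_{\eta\to0}\int_\Lambda L_\kappa(\rho^\eta,u^\eta,p^\eta)
\le\mu(\Lambda).
\]

For fixed $\eta$, extend $g^\eta$ as a constant path on each side of $[0,T]$
and mollify in time. The time derivative converges in $L_2$ and the space
derivatives converge uniformly, so the integral of $L_\kappa$ converges. If
$\tilde g$ is the resulting smooth path, then $(1-\kappa)\tilde g+\kappa mx$
belongs to $\mc S$, and the value of $J$ at this path is the integral of
$L_\kappa$ along $\tilde g$. Since $\eps$ and $\kappa$ are arbitrary,
$\bar J(h)\le\mu(\Lambda)$.
\end{proof}

\begin{remark}\label{r:dense}
If $I_0(h)<+\infty$, there are $h_n\in\mc S$ converging to $h$ along which the
upper limit of the integral in \eqref{e:I0} is at most $I_0(h)$. Indeed, by
Jensen's inequality, convolution in space does not increase this integral. One
then argues as in the last paragraph above.
\end{remark}

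\section{The coefficient $D$}\label{s:3}
This section proves Proposition~\ref{p:D}, together with estimates which hold
outside events of superexponentially small probability. A dual walk of this
kind is used in \cite{B} for dynamical conductances.

On $\bb Z$ the walk has a.s.\ bounded range in bounded time, since in a short
time interval infinitely many bonds on each side are silent. The function
$x\mapsto\mb E^\omega g(X_s)$ is obtained from $g$ by going through the rings
in $]s,t]$ in chronological order, and replacing $g(x)$ by
$\frac12(g(x-1)+g(x+1))$ at a ring of $x$. Each replacement preserves order
and convexity, and increases convex functions. Taking $g(x)=x^2/2$, we get
\begin{equation}\label{e:mono}
\text{$V_{s,t}(x)+x^2/2$ is convex, and $V_{s,t}$ is nondecreasing in the set
of rings.}
\end{equation}
Since $X$ is a martingale, $2V_{s,t}(x)$ is its expected number of jumps.

\begin{lemma}\label{l:energy}
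Consider an $N$-periodic environment with $R$ rings per period in $]s,t]$. Let
$G_i$ be the probability that the dual walk jumps at the $i$-th ring, modulo
$N$. Then $\sum_iG_i^2\le4N+4R/N^2$. Moreover $\sum_{x=1}^NV_{s,t}(x)\le R$.
\end{lemma}
\begin{proof}
Let $\pi$ be the current law of the walk modulo $N$. Let $v$ be the periodic
function on sites, with zero mean, such that
$v(x+\frac12)-v(x-\frac12)=\pi(x)-1/N$. Then $|v|\le1$. If the $i$-th ring is
at $x$, then $G_i=\pi(x)$ and $v(x\mp\frac12)$ changes by $\pm G_i/2$. Hence
$\sum v^2$ changes by $G_i/N-G_i^2/2$, and
$\sum_iG_i^2/2\le N+\sum_iG_i/N$. The first claim follows from
$G_i/N\le G_i^2/4+N^{-2}$.

If the starting point is uniform, then $v=0$ initially, so
$\sum G_i^2\le2\sum G_i/N$. The Cauchy--Schwarz inequality gives
$\sum G_i\le2R/N$, which is the second claim.
\end{proof}

For independent clocks on $\bb Z$, let $v_n:=V_{-n,0}$. The lemma and Fatou's
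lemma give $\mb Ev_n(x)\le n/\mb E\tau$. By \eqref{e:mono}, for
$16^{k-1}<n\le16^k$,
\[
v_n(x\pm1)-v_n(x)\le8^{-k}v_{16^k}(x\pm8^k)+8^k .
\]
Divided by $16^{k-1}$, the right hand side has summable expectation. Thus
$(v_n(x+1)-v_n(x))/n\to0$ a.s. By ergodicity of the spatial shift, there are
constants $\underline d\le1/\mb E\tau$ and $\bar d\le+\infty$ such that a.s.
\[
\varliminf_nv_n(x)/n=\underline d,\qquad\varlimsup_nv_n(x)/n=\bar d .
\]

Let $\eps>0$ and $K\in\bb N$. A \emph{cell} $]n-1,n]\times\{x\}$, with $n$ an
integer, is \emph{good} if it contains at most $K$ rings and there are
integers $2\le k,k'\le j\le K$ with the following two properties.
\begin{itemize}
\item In $]n-j,n]$ there is no sequence of rings, with decreasing times, at
the successive bonds $x+1,\dots,x+K$, nor at $x-1,\dots,x-K$.
\item $V_{n-k,n}(x)\le(\underline d+\eps)(k-1)$ and
$V_{n-k',n-1}(x)\ge(\bar d\wedge\eps^{-1}-\eps)k'$.
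\end{itemize}
Otherwise the cell is \emph{bad}. This depends only on the clocks in
$[x-K,x+K]$. The \emph{weight} of a cell is one plus its number of rings. We
fix $K=K(\eps)$ so large that the expectation of the weight, on the event that
the cell is bad, is less than $\eps$.

Let $\lambda:=2/\mb E\tau$. A sequence $(\omega_N)$ of $N$-periodic
environments, possibly indexed by a subsequence, is \emph{regular} if
\begin{enumerate}[{(R}1{)}]
\item for all $0\le s<t\le T$, each bond rings at most
$(\lambda(t-s)+o(1))N^2$ times in $[sN^2,tN^2]$, uniformly over the bonds;
\item for each $\eps\in\{1,\frac12,\frac13,\dots\}$, the bad cells meeting
$[0,TN^2]$ have total weight at most $(\eps T+o(1))N^3$ per period, and the
same holds for the time reversed environment.
\end{enumerate}
The \emph{gaps} of a bond are the intervals into which its rings divide
$[0,TN^2]$. Let $(\tau_i)$ list the lengths of the gaps of the $N$ bonds. We
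also consider the condition
\begin{enumerate}
\item[(R3)] $\displaystyle\lim_{\ell\to+\infty}\varlimsup_NN^{-3}
\sum_{i:\,\tau_i>\ell}\tau_i\,(\tau_i\wedge N)=0$.
\end{enumerate}

\begin{lemma}\label{l:env}
There are events $\Omega_N$, with $N^{-1}\log\mb P(\Omega_N^c)\to-\infty$,
such that every sequence $\omega_N\in\Omega_N$ is regular. Condition
{\upshape(R3)} holds along events of probability tending to one. Under
{\upshape(A1)}, $\Omega_N$ can be chosen so that {\upshape(R3)} holds as well.
\end{lemma}
\begin{proof}
By a diagonal argument, it suffices to treat each inequality with fixed
parameters and a fixed error. By Chernoff's bound, the one in (R1) fails with
probability at most $Ne^{-cN^2}$.

A stationary renewal process with nonlattice waiting times is mixing
\cite[Chapter~12]{DV}, so a finite product of them is ergodic under the unit
time shift. Hence the probability $p_N$ that the bad cells of a given bond
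weigh more than $\eps TN^2$ tends to $0$. These events are independent for
bonds at mutual distance more than $2K$. The probability that more than
$\alpha N$ of them occur is thus at most $2^Np_N^{\alpha N/(4K+1)}$. By the
previous bound, the cells of $\alpha N$ bonds weigh at most $C\alpha N^3$. As
$\alpha$ is arbitrary and the clocks are reversible in law, this gives (R2).

For (R3), it suffices to consider on each bond the initial delay and the next
$CN^2$ waiting times, truncated at $TN^2$. The delay has finite mean, so the
second claim follows from the law of large numbers.

Under (A1), the square roots of $\tau$ and of the delay have all exponential
moments. Let $q(t):=t(t\wedge N)\un{t>\ell}$, so that
$q(t)\le N^2\sqrt{Tt}$ for $t\le TN^2$. For each $\theta>0$, dominated
convergence gives
\[
N^2\big(\mb Ee^{\theta q(\tau\wedge TN^2)/N^2}-1\big)
\to\theta\,\mb E[\tau^2;\tau>\ell],
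\]
and similarly for the delay. By Chebyshev's inequality, $\sum q(\tau_i)$
exceeds $(C\mb E[\tau^2;\tau>\ell]+\alpha)N^3$ with probability at most
$e^{-\theta\alpha N+o(N)}$, and $\theta$ is arbitrary.
\end{proof}

\begin{lemma}\label{l:V}
One has $\underline d=\bar d=:D>0$. If $(\omega_N)$ is regular and
$0\le s<t\le T$, then, uniformly in $x$ and for both directions of time,
\[
N^{-2}V_{sN^2,tN^2}(x)\le D(t-s)+o(1).
\]
Equality holds if {\upshape(R3)} is also satisfied. In particular
Proposition~\ref{p:D} holds.
\end{lemma}
\begin{proof}
We cut the walk into blocks of variable length, as in the proof of the ergodic
theorem in \cite{KW}. Whenever the walk is in a good cell
$]n-1,n]\times\{x\}$ and no block is under way, start a block which ends at
time $n-k$. Given its starting point, the expected number of jumps in a block
is at most $2(\underline d+\eps)$ times its duration. Jumps outside the blocks
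occur in bad cells. By Lemma~\ref{l:energy} and (R1), $\sum G_i^2\le CN$. By
(R2) and the Cauchy--Schwarz inequality, the expected number of jumps in bad
cells is at most $C\sqrt\eps N^2$. This proves the upper bound with
$\underline d$ in place of $D$.

Assume now (R3). Add one ring per bond just beyond the end of the walk, so
that each gap within the time window, say of length $\tau_i$, is closed by a
ring $i$. At any time in the gap, the walk is in it with probability at most
$G_i$. The expected time spent in gaps longer than $\ell$ is therefore at most
\begin{equation}\label{e:long}
\Big(CN\sum_{\ell<\tau_i\le N}\tau_i^2\Big)^{1/2}+\sum_{\tau_i>N}\tau_i .
\end{equation}
By (R3), this is an arbitrarily small multiple of $N^2$ for $\ell$ large. In
the same way, the expected time spent in bad cells, within gaps of length at
most $\ell$, is at most $C\sqrt{\ell\eps}\,N^2$.

Use now blocks ending at time $n-k'$, and start none in the last $K$ units of
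time. Letting $N\to\infty$, then $\eps\to0$, then $\ell\to\infty$, we get
$\varliminf_NN^{-2}\min_xV_{sN^2,tN^2}(x)\ge\bar d\,(t-s)$.

By Lemma~\ref{l:env} there are regular sequences satisfying (R3), so
$\bar d\le\underline d$. Finally, the expected time spent in gaps of length at
most $\ell$ is at most $\ell\sum G_i\le\ell(2V_{sN^2,tN^2}(x)+N)$. Together
with \eqref{e:long}, this gives $D>0$.
\end{proof}

Fix a time window $]sN^2,(s+\delta)N^2]$. Let $\sigma y$ be the final position
of the content of the site $y$ under the exchanges performed in the window. It
is independent of the initial configuration. Set
$c_x(y,z):=\un{z<x}-\un{y<x}$ and $\nabla g(y):=g(y+\frac12)-g(y-\frac12)$.
Exchanging $\nabla g(x\pm\frac12)$ with probability $\frac12$ replaces $g(x)$,
on average, by the mean of its neighbours. Hence, if $X$ is the final position
of the dual walk started at $x$,
\begin{equation}\label{e:duality}
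\mb E^\omega g(X)=g(x)+\mb E^\omega\sum_y\nabla g(y)\,c_x(y,\sigma y).
\end{equation}
Note that $\sum_yc_x(y,\sigma y)=0$. Taking $g=(\cdot-x)^2/2$ and summing over
a period,
\begin{equation}\label{e:msd}
\sum_xV(x)=\frac12\sum_y\mb E^\omega(\sigma y-y)^2 .
\end{equation}
The next lemma iterates the two-point case of an inequality of \cite{CLL}.

\begin{lemma}\label{l:cll}
For any functions $w_y$, with $y$ running over one period,
\[
\log\mb E^\omega\exp\sum_yw_y(\sigma y)
\le\frac12\sum_y\mb E^\omega\big(e^{2w_y(\sigma y)}-1\big).
\]
\end{lemma}
\begin{proof}
Let $M_y$ be the square root of the conditional expectation of
$e^{2w_y(\sigma y)}$, given the exchanges so far. It is a function of the
current position of the content of $y$. At each ring only two of the $M_y$
change, so $\prod_yM_y$ is a supermartingale by the Cauchy--Schwarz
inequality. Conclude using $\log t\le t-1$.
\end{proof}

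Let $\gamma_N:=N^{-1}\sum_y\mb E^{\omega_N}\delta_{(y/N,\sigma y/N)}$. This
measure on $\bb R^2\ni(\xi,\zeta)$ is invariant under the shift by $(1,1)$.
Functions with the same invariance are always integrated over one period.

\begin{lemma}\label{l:gamma}
Let $(\omega_N)$ be regular, and let $Z$ be the number of jumps of the dual
walk in the window. There are $c,C>0$, depending only on $D$, such that for
$N$ large
\begin{equation}\label{e:mom}
\mb E^{\omega_N}e^{cZ/(\delta N^2)}+\mb E^{\omega_N}e^{c|X-x|/(\sqrt\delta N)}
+\int e^{c|\xi-\zeta|/\sqrt\delta}\,d\gamma_N\le C .
\end{equation}
Suppose that $\gamma_N\to\gamma$ along a subsequence, and set
\[
\mc Ag(x):=g(x)+\int g'(\xi)c_x\,d\gamma,\qquad
\mc A^*g(x):=g(x)-\int g'(\zeta)c_x\,d\gamma .
\]
Then $N^{-2}V(\lfloor Nx\rfloor)$ has a limit $\mc V(x)$, and its analogue for
the time reversed environment has a limit $\mc V^*(x)$. For $g$ with bounded
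third derivative and $\varphi\in C^1(\bb T)$,
\begin{equation}\label{e:taylor}
\begin{gathered}
\mc Ag=g+\mc Vg''+O(\delta^{3/2}),\qquad
\mc A^*g=g+\mc V^*g''+O(\delta^{3/2}),\\
\int\varphi(\xi)(\xi-\zeta)^2d\gamma=2\int_{\bb T}\varphi\mc V+O(\delta^{3/2}).
\end{gathered}
\end{equation}
If {\upshape(R3)} holds, then under $\gamma$, given $\xi$, the variable
$\zeta$ is Gaussian with mean $\xi$ and variance $2D\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:V}, from any point of the window the expected number of
remaining jumps is at most $3D\delta N^2$. Markov's inequality and the Markov
property give $\mb P^{\omega_N}(Z\ge7jD\delta N^2)\le2^{-j}$. Since
$\mb E^{\omega_N}e^{\theta(X-x)-\theta^2Z/2}\le1$ for all $\theta$, the
Cauchy--Schwarz inequality bounds the second term in \eqref{e:mom}. Next,
\eqref{e:duality} with $g=(\cdot-x-k)_+$, $k\in\bb N$, gives
\[
\sum_y\mb E^{\omega_N}(y-\sigma y-k)_+=\sum_x\mb E^{\omega_N}(X-x-k)_+ ,
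\]
the sums running over a period. This identity and its reflection bound the
third term, after decreasing $c$.

Both marginals of $\gamma$ are the Lebesgue measure, so one can pass to the
limit in \eqref{e:duality}. Thus $\mc Ag$ is the limit of
$\mb E^{\omega_N}g(X/N)$, and $\mc V(x)=\int(\xi-x)c_x\,d\gamma$. Reversing
time replaces $\sigma$ by $\sigma^{-1}$, and $\mc A$ by $\mc A^*$. Now
\eqref{e:taylor} follows from Taylor's formula and \eqref{e:mom}.

Under (R3), divide the window into parts of length $\delta'$. On each part the
transition operator is a contraction, equal in the limit to
$g+\delta'Dg''+O(\delta'^{3/2})$. Letting $\delta'\to0$ gives
$\mc A=e^{\delta D\partial_{xx}}$. This determines $\gamma$, since
$(\mc Ag)'(x)$ is the conditional expectation of $g'(\xi)$ given $\zeta=x$.
\end{proof}

\section{Large deviations of the height function}\label{s:4}
Besides the construction by exchanges, we use the following one, which gives
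the same law. Attach a fair \emph{coin} to each ring. At a ring of $x$,
according to the coin, replace $H(x)$ by
\[
\min\{H(x-1)+1,H(x+1)\}\quad\text{or}\quad\max\{H(x-1),H(x+1)-1\}.
\]
Both maps preserve order and commute with the addition of integers. Thus two
height functions driven by the same coins remain ordered. If they have the
same number of particles, their uniform distance does not increase. Hereafter
times, positions and heights are rescaled as in $h^N$, except where $H$
appears.

\begin{lemma}\label{l:tight}
Let $\Delta_i$ be the change of $H$ at the $i$-th ring. Let $b_i=1$ if exactly
one of the two sites involved is occupied, and $b_i=0$ otherwise. For all
$\omega$ and all real numbers $\varphi_i$,
\begin{equation}\label{e:fb}
\mb E^\omega\exp\sum_i\big(\varphi_i\Delta_i-\tfrac12\varphi_i^2b_i\big)
\le2^N .
\end{equation}
The sequence $(\mb P_N)$ is exponentially tight. More precisely, for $\eps>0$,
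\begin{equation}\label{e:modulus}
\lim_{\delta\to0}\varlimsup_N\frac1N\log\mb P_N
\Big(\sup_{|t-s|\le\delta}\|h(t)-h(s)\|_\infty>3\eps\Big)=-\infty .
\end{equation}
\end{lemma}
\begin{proof}
We use a forward-backward decomposition, as in \cite{LZ}. Start the process
from the uniform law on configurations. Its time reversal is then the process
in the reversed environment. Write $\Delta_i=e_i-e_i^*$, where $e_i$ and
$e_i^*$ are the values of $H(x)-\frac12(H(x-1)+H(x+1))$ after and before the
ring. Given the past, $e_i=\pm b_i/2$ with equal probabilities. The same holds
for $e_i^*$ given the future. Hence
$\exp\sum(2\varphi_ie_i-\varphi_i^2b_i/2)$ and
$\exp\sum(-2\varphi_ie_i^*-\varphi_i^2b_i/2)$ have expectation at most $1$,
and so does their geometric mean. Fixing the initial configuration costs a
factor $2^N$.

On the event in \eqref{e:modulus}, $|\int_Y(h^N(t)-h^N(s))|>\eps^2$ for an
interval $Y$ of length $\eps$ from a fixed finite family, and for two ring
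times at distance at most $2\delta$, where $0$ and the multiples of $\delta$
are counted as ring times. On $\Omega_N$ there are $O(N^6)$ such choices.
Apply \eqref{e:fb} with $\varphi_i=\pm\delta^{-1/2}/N$ on $]s,t]\times Y$ and
$\varphi_i=0$ elsewhere. By (R1), each choice has probability at most
$\exp(-N(\eps^2\delta^{-1/2}-C))$. This proves \eqref{e:modulus}. Exponential
tightness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

In the next two propositions, $(\omega_N)$ is regular, $h\in\mc E$, and $B_N$
is the event that $h^N$ is within distance $\eps_N\to0$ of $h$. We assume
that, along a subsequence,
\begin{equation}\label{e:M}
-N^{-1}\log\mb P^{\omega_N}(B_N)\to M<+\infty .
\end{equation}
In particular $h(0)=\psi$, and $h$ has mass $m$ at all times.

\begin{proposition}\label{p:cost}
There is a cost measure $\mu$ for $h$ with $\mu(\Lambda)=M$.
\end{proposition}
\begin{proof}
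Condition the coins on $B_N$. Let $k_i$ be the expected relative entropy, with
respect to a fair coin, of the law of the $i$-th coin given the earlier ones.
By the chain rule, $\sum k_i=-\log\mb P^{\omega_N}(B_N)$. Put the mass $k_i/N$
at the $i$-th ring, and let $\mu$ be a subsequential weak limit of these
measures. Then $\mu(\Lambda)=M$.

For $R\subset\Lambda$ closed, let $B_N^R$ be the set of values of the coins in
$R$ which are compatible with $B_N$. The conditioned law of these coins is
carried by $B_N^R$. By convexity, its relative entropy is at most
$\sum_{i\in R}k_i$. Therefore
\begin{equation}\label{e:proj}
\mb P^{\omega_N}(B_N^R)\ge e^{-N(\mu(R)+o(1))}.
\end{equation}
We check (C1)--(C3). The reflected conditions follow by symmetry.

\emph{Condition {\upshape(C1)}.}
Let $\varphi\in C_c^\infty(]0,T[\times\bb T)$, and let $z_i\in\Lambda$ be the
location of the $i$-th ring. Taking $\varphi_i=\varphi(z_i)/N$ in
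\eqref{e:fb},
\[
-\int h\,\partial_t\varphi\le M+\log2
+\frac12\varlimsup_N\sup_{B_N}N^{-3}\sum_i\varphi(z_i)^2b_i .
\]
By (R1) the upper limit is at most $\lambda\int\varphi^2$, so
$\partial_th\in L_2$.

If $b_i=1$ for a ring in a good cell, then some particle is within $K$ sites
of the bond during the whole microscopic unit of time preceding the cell. A
good cell has at most $K$ rings. By (R2), the upper limit is thus also at most
$\eps T\|\varphi\|_\infty^2+C_K\int\varphi^2\partial_xh$. The resulting
inequality for $\int\varphi\,\partial_th$ extends to bounded measurable
$\varphi$. Take
$\varphi=\theta\,\mathrm{sign}(\partial_th)\un{\partial_xh=0}$, and let
$\eps\to0$, then $\theta\to+\infty$. We get $\partial_th=0$ a.e.\ on
$\{\partial_xh=0\}$. The same argument with holes treats $\{\partial_xh=1\}$.

\emph{Condition {\upshape(C2)}.}
By lower semicontinuity we may add a small constant to $w$. We can thus assume
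that $w\ge h(s_0)$ for all $s_0>s$ close enough to $s$. Let
$\hat w:=w\vee\bar h$ and $\eta>0$. For admissible $v$ with
$w\le v\le\hat w$, set
\[
e(v):=\min\Big\{\int_Yf(g')\,:\ g\text{ admissible},\ v\le g\le\hat w+\eta\Big\}.
\]
The number of height functions on $Y$ lying between $v+o(1)$ and $\hat w+\eta$
is $e^{-Ne(v)+o(N)}$. This follows from Mogulskii's theorem
\cite[Theorem~5.1.2]{DZ}, by which the path of a fair Bernoulli walk satisfies
a large deviations principle in the uniform norm with rate
$\int(f(g')+\log2)$. The infima over the open and the closed tube agree by
convexity, because $v+\eta/2$ is an interior point.

Let $s<s'<t'<t$, with $v\ge h(s')$. Choose the $o(1)$ so that on $B_N$ the
lower constraint lies above $h^N(s')$, and lies above $h^N$ at the two extreme
bonds of $Y$ throughout $[s,t]$. At time $s'$, start $\Psi$ from the uniform
law on the height functions just counted. Update it with the coins of the
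interior bonds of $Y$, rejecting the moves which violate the two constraints.
This preserves the uniform law.

On $B_N$ the upper constraint lies above $h^N$, so the order $\Psi\ge h^N$ is
preserved as well. Hence, with $R=[s',t']\times Y$, the event $B_N^R$ implies
$\Psi(t')\ge v\vee h(t')-o(1)$. By \eqref{e:proj},
\[
e(v\vee h(t'))-e(v)\le\mu([s',t']\times Y).
\]
Iterate this along times $s<s_0<\dots<s_n<t$ with $\mu(\{s_j\}\times Y)=0$.
Since $e(w)\le\int_Yf(w')$,
\[
e\big(w\vee\max_jh(s_j)\big)\le\int_Yf(w')+\mu(]s,t[\times Y).
\]
Let the times become dense and $\eta\to0$. The minimisers on the left converge
uniformly to $\hat w$, and (C2) follows by lower semicontinuity.

\emph{Condition {\upshape(C3)}.}
Let $z=(t,x)$ be a Lebesgue point of $\mu$. Passing to a subsequence in $r$,
fix $s_1$ such that $h_r(s_1,\cdot)\to P(s_1,\cdot)$ locally in measure. Given
$\eta>0$, choose $W$ so large that
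\[
b(y):=\eta+\tfrac\eta2\big(|y|-W+\sqrt{2u/\eta}\big)_+^2
\]
has mean at most $2\eta$ on $[-W,W]$ and satisfies $b''\le\eta$. Note that
$b(\pm W)=u+\eta$. Let $R$ be the rectangle corresponding to
$[s_1-1,s_1]\times[-W,W]$ in \eqref{e:blow}, so that
$\mu(R)=2Wr^3(\mu_a(z)+o_r(1))$. On its space interval define
\[
\psi_r(x+ry):=\ell_r(x+ry)+r^2\big(P(s_1-1,y)+b(y)\big).
\]
For $r$ small, $\psi_r$ is admissible, and it is strictly above $h$ on the
initial and lateral sides of $R$.

Start a height function $\Psi$ on this interval from independent occupation
numbers of means $\psi_r'(y/N)$. Fix its value at the left end so that, with
probability tending to one, it is within $o(1)$ of $\psi_r$. Keep its ends
fixed and update it with the coins in $R$. By monotonicity and \eqref{e:proj},
with probability at least $e^{-N(\mu(R)+o(1))}$, it starts within $o(1)$ of
$\psi_r$ and ends above $h-o(1)$.

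Let $\sigma$ be the permutation generated by the rings used for $\Psi$. Given
$\sigma$, the final occupation numbers are independent, with means within $Cr$
of $\ell_r'$. Let $\alpha>0$ be small. By Hoeffding's inequality, the
probability that the final value of $\Psi-\ell_r$ oscillates by more than
$\eta r^2$, on some interval of length $\alpha r$, is at most
$CN^2\exp(-\eta^2r^3N/(3\alpha))$. For $\alpha$ small, independently of $r$,
this is negligible compared with $e^{-N\mu(R)}$.

For $r$ small, every subinterval of $[-W,W]$ of length $\alpha$ contains a
point where $h_r(s_1,\cdot)>P(s_1,\cdot)-\eta$. Outside the negligible event,
$\Psi$ therefore ends above $\ell_r+r^2(P(s_1,\cdot)-3\eta)$ everywhere. Let
$S$ be the sum over the bonds of the change of $\Psi$. We have shown that
\begin{equation}\label{e:S}
\mb P^{\omega_N}\big(S\ge2Wr^3N(u-6\eta)\big)\ge e^{-N(\mu(R)+o(1))}.
\end{equation}

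Write $\xi=y/N$ and $\zeta=\sigma y/N$. Then $S$ is the sum of $\xi-\zeta$
over the initially occupied sites. For $\theta\ge0$, since
$|\xi-\zeta|\le2Wr$,
\[
\begin{split}
\log\mb E[e^{\theta S}\,|\,\sigma]
&=\sum_y\log\big(1-\psi_r'(\xi)+\psi_r'(\xi)e^{\theta(\xi-\zeta)}\big)\\
&\le\sum_y\Big[\theta\psi_r'(\xi)(\xi-\zeta)
+\big(\theta^2\chi(\rho)+o_r(1)\big)\frac{(\xi-\zeta)^2}2\Big].
\end{split}
\]
Add $\theta\sum_y[\psi_r(\zeta)-\psi_r(\xi)]=0$, and use $\psi_r''\le p+\eta$.
The right hand side is then at most $(c+o_r(1))\sum_y(\xi-\zeta)^2/2$, where
$c:=(\theta(p+\eta)+\theta^2\chi(\rho))_+$. By Lemma~\ref{l:cll},
\eqref{e:msd}, \eqref{e:mono} and Lemma~\ref{l:V},
\[
\varlimsup_NN^{-1}\log\mb E^{\omega_N}e^{\theta S}\le2Wr^3(Dc+o_r(1)).
\]
Comparing with \eqref{e:S} and letting $r\to0$, we get
$\mu_a(z)\ge\theta(u-6\eta)-Dc$. Let $\eta\to0$ and use \eqref{e:dual}.
\end{proof}

\begin{proposition}\label{p:quad}
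If $(\omega_N)$ also satisfies {\upshape(R3)}, then $I_0(h)\le M$.
\end{proposition}
\begin{proof}
Let $\mu$ be as above, $\varphi\in C^\infty(\bb T)$ and
$[s,s+\delta]\subset[0,T]$. Choose a smooth $g\in\mc X$ of mass $m$, with
$\rho:=g'\in\,]0,1[$, such that $\|g-h(s)\|_\infty\le\delta^2$ and
$\|\rho-\partial_xh(s)\|_{L_2}\le\delta$. At time $s$, start $\Psi$ from
independent occupation numbers of means $\rho(y/N)$. With probability
$e^{-o(N)}$, it has $n_N$ particles and is within $o(1)$ of $g$. If moreover
$B_N^R$ occurs for $R=[s,s+\delta]\times\bb T$, it ends within $\delta^2+o(1)$
of $h(s+\delta)$.

Let $S$ be the sum over the bonds of $\varphi$ times the change of $\Psi$. By
\eqref{e:proj} and Chebyshev's inequality,
\[
\mu(R)\ge\int_{\bb T}\varphi\,[h(s+\delta)-h(s)]-C\delta^2
-\varlimsup_NN^{-1}\log\mb E^{\omega_N}e^S .
\]
Condition on $\sigma$ as before. By Lemmas~\ref{l:cll} and \ref{l:gamma}, for
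$\delta$ small the upper limit is at most $\frac12\int(e^{2w}-1)d\gamma$,
where $\gamma$ is Gaussian and
\[
\begin{split}
w(\xi,\zeta)&:=\log\big(1-\rho(\xi)+\rho(\xi)e^{\int_\zeta^\xi\varphi}\big)
-\int_\zeta^\xi\rho\varphi\\
&=\int_\zeta^\xi(\rho(\xi)-\rho(x))\varphi(x)\,dx
+\frac{\chi(\rho(\xi))}2\Big(\int_\zeta^\xi\varphi\Big)^2+O(|\xi-\zeta|^3).
\end{split}
\]
The term $\int_\zeta^\xi\rho\varphi$ could be subtracted because its sum over
the sites vanishes. Now
\[
\int w\,d\gamma=\delta D\int_{\bb T}[\chi(\rho)\varphi^2-\rho\varphi']
+O(\delta^{3/2}).
\]
Moreover $\delta^{-1}\int w^2e^{2|w|}d\gamma$ is bounded uniformly in $s$. For
each $s$ it vanishes as $\delta\to0$, by the continuity in $L_2$ of the
translations of $\partial_xh(s)$.

Let now $\varphi$ depend smoothly on $s$. Divide by $\delta$, integrate over
$s\in[0,T-\delta]$ and let $\delta\to0$. We obtain
\[
M\ge\int_\Lambda\big[\varphi\,\partial_th+D\,\partial_xh\,\partial_x\varphi
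-D\chi(\partial_xh)\varphi^2\big].
\]
By the Riesz representation theorem, the supremum over $\varphi$ is $I_0(h)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:1} and \ref{t:2}, upper bound]
Let $B(h,\eps)$ denote the ball in $\mc E$, and suppose that
\[
M_0:=-\lim_{\eps\to0}\varlimsup_NN^{-1}\log\mb P_N(B(h,\eps))<+\infty .
\]
By Lemma~\ref{l:env}, there are a subsequence, $\eps_N\to0$ and
$\omega_N\in\Omega_N$ such that \eqref{e:M} holds with $M\le M_0$.
Propositions~\ref{p:cost} and \ref{p:relax} give $I(h)\le M_0$, and
\begin{equation}\label{e:JM}
J(h)\le M_0\qquad\text{if $h\in\mc S$.}
\end{equation}
Under (A1), Proposition~\ref{p:quad} gives $I_0(h)\le M_0$. These local bounds
imply the upper bound on compact sets. Lemma~\ref{l:tight} extends it to
closed sets.
\end{proof}

For the lower bound, fix $g\in\mc S$. Under (A1) let $a\equiv D$. Under (A2)
let $a\colon\Lambda\to\,]0,D[$ be smooth. We consider the windows
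$]s,s+\delta]$, with $\delta=T/n$ and $s=k\delta$. The limit $N\to\infty$ is
always taken first. The terms $o(\delta)$ are uniform in $k$ and in the
sequence of environments.

\begin{lemma}\label{l:walls}
For $\delta$ small there are events $\Omega_N^\delta\subset\Omega_N$, of
probability $e^{-o(N)}$, with the following property. For each sequence
$\omega_N\in\Omega_N^\delta$ and each window, all the limits $\mc V$,
$\mc V^*$ in Lemma~\ref{l:gamma} equal $\delta a(s,\cdot)+o(\delta)$,
uniformly on $\bb T$.
\end{lemma}
\begin{proof}
Under (A1) this is Lemma~\ref{l:V}. Under (A2), mark $n^2$ bonds, equally
spaced up to rounding. For each marked bond $x$ and each window, consider the
first ring after time $s+\delta a(s,x)/D$. Require that the rescaled waiting
time which follows it exceed $\delta(1-a(s,x)/D)$ by an amount between $0$ and
$\delta^2$. We call this waiting time a \emph{wall}.

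The clock of a marked bond can be built from two independent i.i.d.\
sequences, one for the walls and one for the other waiting times. By (A2), the
finitely many requirements have probability $e^{-o(N)}$. With conditional
probability tending to one, the squares of the microscopic lengths of the
other gaps of the marked bonds add up to at most $N^{5/2}$. Each wall then
begins within $o(1)$ of the prescribed time, and ends within $\delta^2+o(1)$
of $s+\delta$. Intersect these events with $\Omega_N$, and with events
ensuring (R3) for the unmarked bonds. This defines $\Omega_N^\delta$.

Let $\hat\omega_N$ be obtained from $\omega_N$ by filling the walls with rings
at microscopic spacing $\mb E\tau$. Only finitely many bonds are modified.
Hence $(\hat\omega_N)$ is regular and satisfies (R3), and Lemma~\ref{l:V}
applies to it with equality.

Consider the dual walk from $x$, in either direction of time. By
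\eqref{e:mom}, the event that it moves farther than $\delta^{1/3}$ contributes
$o(\delta)$ to $N^{-2}V$, in both environments. Within this distance of $x$,
the window consists of three kinds of intervals.
\begin{itemize}
\item One interval, of length $\delta a(s,x)/D+o(\delta)$, meets no wall.
There the walk moves as in $\hat\omega_N$, and the contribution is
$\delta a(s,x)+o(\delta)$.
\item In another one all the marked bonds are silent. The walk is then a
martingale confined between two consecutive marked bonds, and the contribution
is $O(\delta^4)$.
\item The remaining ones have total length $o(\delta)$, and contribute
$o(\delta)$ by Lemma~\ref{l:V}.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{l:step}
Let $\omega_N\in\Omega_N^\delta$. With $\mb P^{\omega_N}$-probability at least
\[
\exp\Big(-N\Big[\delta\int_{\bb T}
\frac{(\partial_tg-a\partial_{xx}g)^2}{4a\chi(\partial_xg)}(s,x)\,dx
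+o(\delta)\Big]\Big),
\]
the coins in the window $]s,s+\delta]$ carry some height function with $n_N$
particles, within $o(\delta)$ of $g(s)$, to one within $o(\delta)$ of
$g(s+\delta)$.
\end{lemma}
\begin{proof}
It suffices to argue along subsequences for which $\gamma_N\to\gamma$. All
functions are evaluated at time $s$. Let $\rho:=\partial_xg$ and
$v:=(\partial_tg-a\partial_{xx}g)/(2a)$. Choose $B$ with $B''=-v$, and set
\[
A:=g-B+\delta av,\qquad
q(\xi,\zeta):=A'(\xi)+B'(\zeta)=\rho(\xi)+\int_\zeta^\xi v+O(\delta).
\]
Let $\bar q$ be the truncation of $q$ to a compact subinterval of $]0,1[$
containing the range of $\rho$ in its interior. By \eqref{e:mom},
$\int(1+|\xi-\zeta|)|q-\bar q|\,d\gamma=O(\delta^2)$.

Consider two laws for $\sigma$ and the initial occupation numbers. In both,
$\sigma$ has its usual law and, given $\sigma$, the occupation numbers are
independent. Their means are $\rho(y/N)$ under the first law, and
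$\bar q(y/N,\sigma y/N)$ under the second. By \eqref{e:mom}, \eqref{e:taylor}
and Lemma~\ref{l:walls}, the relative entropy of the second law with respect
to the first, divided by $N$, tends to
\begin{equation}\label{e:ent}
\int\frac{v(\xi)^2(\xi-\zeta)^2}{2\chi(\rho(\xi))}\,d\gamma+O(\delta^{3/2})
=\delta\int_{\bb T}\frac{av^2}{\chi(\rho)}+o(\delta).
\end{equation}
This is the exponent in the statement.

Lemma~\ref{l:cll}, applied to small multiples of a bounded test function,
shows that the empirical measure of the pairs $(y/N,\sigma y/N)$ converges in
probability to $\gamma$. By \eqref{e:mom}, so do its moments. Under the second
law, the initial and final height functions thus obey a law of large numbers.
The initial density is the first marginal of $\bar q\gamma$, and the change of
height at $x$ is $\int\bar q\,c_x\,d\gamma$.

Replace $\bar q$ by $q$, at the price of an error $O(\delta^2)$. The initial
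density becomes $(A+\mc A^*B)'$, and the change of height becomes
$(\mc AA-A)-(\mc A^*B-B)$. For a suitable additive constant, by
\eqref{e:taylor}, the initial and final profiles are therefore
\[
\begin{split}
A+\mc A^*B&=g(s)+o(\delta),\\
\mc AA+B&=g(s)+\delta(a\partial_{xx}g+2av)+o(\delta)=g(s+\delta)+o(\delta).
\end{split}
\]
Since $\mc A^*$ fixes affine functions, $\mc A^*B-B$ is periodic. The number
of particles is thus $n_N+O(\delta^2)N$.

These properties hold with probability tending to one under the second law. By
the entropy inequality, under the first law their probability has exponential
rate at most \eqref{e:ent}. Changing $O(\delta^2)N$ occupation numbers makes
the number of particles exactly $n_N$. This moves both profiles by
$O(\delta^2)$, because
$\int|\xi-\zeta|\un{|\xi-\zeta|>1}\,d\gamma=O(\delta^2)$. The modification is
at most $e^{o(\delta)N}$-to-one, and it changes probabilities by a factor
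$e^{O(\delta^2)N}$.

Finally, under the first law the initial configuration is independent of
$\sigma$. The pair of initial and final height functions then has the same law
as in the construction by coins, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:1} and \ref{t:2}, lower bound]
Assume (A2), and let $I(h)<+\infty$ and $\eps>0$. Choose $g\in\mc S$ at
distance less than $\eps$ from $h$, with $J(g)<I(h)+\eps$. There is a smooth
$a\colon\Lambda\to\,]0,D[$ such that
\[
\int_\Lambda\frac{(\partial_tg-a\partial_{xx}g)^2}{4a\chi(\partial_xg)}
<I(h)+\eps .
\]
Indeed, restrict the infimum in \eqref{e:L} to a large compact subinterval of
$]0,D[$, and mollify a measurable minimiser. Under (A1), Remark~\ref{r:dense}
gives the same inequality with $a\equiv D$ and $I_0$ in place of $I$, and the
rest of the proof is unchanged.

Given $\omega_N\in\Omega_N^\delta$, the events of Lemma~\ref{l:step} in the
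$n$ windows are independent. For $\delta$ small they all occur, together with
$\Omega_N^\delta$, with probability at least $e^{-N(I(h)+2\eps)}$. The coins
do not increase the distance between height functions. On this event, the
distance between $h^N$ and $g$ thus grows by at most $o(\delta)$ across each
window, so it is less than $2\eps$ at all the times $k\delta$. For $\delta$
small, the event in \eqref{e:modulus} has negligible probability in
comparison, and $g$ oscillates by less than $\eps$ in a window. Hence
\[
\varliminf_NN^{-1}\log\mb P_N(B(h,7\eps))\ge-I(h)-2\eps .
\]
This proves the lower bound.

The local upper and lower bounds coincide, so the rate is lower
semicontinuous. It is good by exponential tightness \cite[Lemma~1.2.18]{DZ}.
Under (A2), if $h\in\mc S$ and $h(0)=\psi$, then \eqref{e:JM} and the lower
bound give $J(h)\le M_0\le I(h)\le J(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}, necessity of {\upshape(A1)}]
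If (A1) fails, then $\mb P(\tau>t)\ge e^{-C\sqrt t}$ along a sequence
$t\to+\infty$. A stationary clock is silent on $[0,t-1]$ with probability at
least $\mb P(\tau>t)/\mb E\tau$. Along a subsequence, two given bonds are
therefore silent on $[0,TN^2]$ with probability at least $e^{-C'N}$.

Let the particles initially fill an arc, and consider the two bonds at its
ends. If they are silent, the configuration does not move. On the other hand,
$I_0=+\infty$ at the constant path $h\equiv\psi$, since $\psi''$ is not a
function. The upper bound with rate $I_0$ thus fails on small closed balls
around this path.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD1} L.~Bertini, A.~De~Sole, D.~Gabrielli, G.~Jona-Lasinio,
C.~Landim, \emph{Large deviations of the empirical current in interacting
particle systems}, Theory Probab. Appl. 51 (2007).
\bibitem{BD2} L.~Bertini, A.~De~Sole, D.~Gabrielli, G.~Jona-Lasinio,
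C.~Landim, \emph{Macroscopic fluctuation theory}, Rev. Mod. Phys. 87 (2015).
\bibitem{B} M.~Biskup, \emph{An invariance principle for one-dimensional
random walks among dynamical random conductances}, Electron. J. Probab. 24
(2019).
\bibitem{CLL} E.~Carlen, E.~H.~Lieb, M.~Loss, \emph{An inequality of Hadamard
type for permanents}, Methods Appl. Anal. 13 (2006).
\bibitem{DV} D.~J.~Daley, D.~Vere-Jones, \emph{An Introduction to the Theory
of Point Processes}, Vol.~II, 2nd ed., Springer, 2008.
\bibitem{DZ} A.~Dembo, O.~Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.
\bibitem{FN} T.~Franco, A.~Neumann, \emph{Large deviations for the exclusion
process with a slow bond}, Ann. Appl. Probab. 27 (2017).
\bibitem{KW} Y.~Katznelson, B.~Weiss, \emph{A simple proof of some ergodic
theorems}, Israel J. Math. 42 (1982).
\bibitem{KHG} D.~Khoromskaia, R.~J.~Harris, S.~Grosskinsky, \emph{Dynamics of
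non-Markovian exclusion processes}, arXiv:1408.2139.
\bibitem{KOV} C.~Kipnis, S.~Olla, S.~R.~S.~Varadhan, \emph{Hydrodynamics and
large deviation for simple exclusion processes}, Comm. Pure Appl. Math. 42
(1989).
\bibitem{L} R.~Lefevere, \emph{Macroscopic fluctuation theory of local
collisional dynamics}, arXiv:1205.1634.
\bibitem{LMZ1} R.~Lefevere, M.~Mariani, L.~Zambotti, \emph{Macroscopic
fluctuations theory of aerogel dynamics}, arXiv:1007.3080.
\bibitem{LMZ2} R.~Lefevere, M.~Mariani, L.~Zambotti, \emph{Large deviations of
the current in stochastic collisional dynamics}, arXiv:1007.2664.
\bibitem{LMZ3} R.~Lefevere, M.~Mariani, L.~Zambotti, \emph{Large deviations
for renewal processes}, Stochastic Process. Appl. 121 (2011).
\bibitem{LZ} T.~J.~Lyons, W.~Zheng, \emph{A crossing estimate for the
canonical process on a Dirichlet space and a tightness result}, Ast\'erisque
157--158 (1988).
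\bibitem{MZ1} M.~Mariani, L.~Zambotti, \emph{A renewal version of the Sanov
theorem}, Electron. Commun. Probab. 19 (2014).
\bibitem{MZ2} M.~Mariani, L.~Zambotti, \emph{Large deviations for the
empirical measure of heavy tailed Markov renewal processes}, arXiv:1203.5930.
\bibitem{M} S.~M\"uller, \emph{Det $=$ det. A remark on the distributional
determinant}, C. R. Acad. Sci. Paris S\'er. I 311 (1990).
\bibitem{RSS} F.~Redig, E.~Saada, F.~Sau, \emph{Symmetric simple exclusion
process in dynamic environment: hydrodynamics}, Electron. J. Probab. 25
(2020).
\bibitem{W} D.~B.~Wilson, \emph{Mixing times of lozenge tiling and card
shuffling Markov chains}, Ann. Appl. Probab. 14 (2004).
\bibitem{Z} M.~Zamparo, \emph{Large deviation principles for renewal-reward
processes}, arXiv:2111.01679.
\end{thebibliography}
\end{document}
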